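\documentclass[10pt,a4paper,oneside]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\title{The size of the second smallest disconnecting sets of distance-regular graphs of diameter at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The smallest disconnecting sets of a distance-regular graph of valency $k\geq3$ are the neighbourhoods of its vertices. We prove that in every distance-regular graph of diameter at least three, the least number of vertices that disconnect the graph without isolating a vertex is $2k-a_1-2$. This settles a problem from the survey of van Dam, Koolen and Tanaka.
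\end{abstract}

\section{Introduction}

\subsection{Distance-regular graphs}

Let $\Gamma$ be a connected graph of diameter $D$ on $n$ vertices. We write $\Gamma_i(u)$ for the set of vertices at distance $i$ from $u$, and $\Gamma(u)=\Gamma_1(u)$. For a vertex set $A$ we put $\Gamma(A)=\bigcup_{u\in A}\Gamma(u)$ and $\partial A=\Gamma(A)\setminus A$. The graph is \emph{distance-regular} if there are numbers $c_i,a_i,b_i$ such that, for all $u$, every $v\in\Gamma_i(u)$ has $c_i$ neighbours in $\Gamma_{i-1}(u)$, $a_i$ in $\Gamma_i(u)$ and $b_i$ in $\Gamma_{i+1}(u)$. Then $k_i=|\Gamma_i(u)|$ is independent of $u$. We abbreviate
\[
k=k_1,\qquad\lambda=a_1,\qquad\mu=c_2,\qquad b=b_1=k-\lambda-1\;.
\]
The second largest and the smallest eigenvalue of $\Gamma$ are denoted by $\theta$ and $\theta_D$, and $g=k-\theta$ is the spectral gap. A \emph{Taylor graph} is a distance-regular graph with intersection array $\{k,\mu,1;1,\mu,k\}$. The following facts can be found in \cite[Sections 1.5, 1.16, 4.1, 4.4, 5.1 and 5.4]{bcn}. Those in (a) will be used tacitly.

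\begin{theorem}\label{facts}
Let $\Gamma$ be distance-regular with $D\geq3$.
\begin{itemize}
\item[(a)] We have $k_{i+1}c_{i+1}=k_ib_i$, and $k\lambda$ is even. The $c_i$ are non-decreasing, and $c_i\leq b_j$ if $i+j\leq D$. The sequence $(k_i)$ is unimodal, and $k_i\geq k_2$ for $2\leq i\leq D-2$.
\item[(b)] We have $\theta>0$. There is a map $x\mapsto\hat x$ from the vertices to unit vectors such that $\langle\hat x,\hat y\rangle$ equals $\theta/k$ at distance $1$ and $(\theta^2-\lambda\theta-k)/(kb)$ at distance $2$.
\item[(c)] If $\Gamma$ has a clique of size $c\geq2$, then $\theta_D\geq-k/(c-1)$. If $\Gamma$ has an induced quadrangle, then $\theta\leq b-1$, that is, $g\geq\lambda+2$.
\item[(d)] If $\Gamma$ has no induced quadrangle and $k<50(\mu-1)$, then $\Gamma$ is the icosahedron (a Taylor graph) or a locally Petersen graph with $(k,\lambda,\mu)=(10,3,2)$.
\item[(e)] If $\mu\geq2$, then $c_3\geq\min\{3\mu/2,\ \mu+b_2\}$.
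\item[(f)] If $\Gamma$ is a Taylor graph with $\lambda>0$, then each $\Gamma(u)$ induces a strongly regular graph with parameters $(k,\lambda,(3\lambda-k-1)/2,\lambda/2)$.
\end{itemize}
\end{theorem}

We also need three results of Koolen and Park.

\begin{theorem}[\cite{kp}]\label{koolenpark}
Let $\Gamma$ be distance-regular with $D\geq3$ and $k\geq3$, and suppose that it is neither a Taylor graph nor bipartite of diameter $3$.
\begin{itemize}
\item We have $\mu\leq k/2$.
\item If $k_2\leq3k/2$, then $\Gamma$ is the Johnson graph $J(7,3)$ or the $4$-cube.
\item If $\lambda\geq k/2-1$, then $\Gamma$ is $J(7,3)$, the halved $7$-cube, the line graph of a Moore graph or the flag graph of a regular generalised polygon. In the last two cases $\mu=1$ and $k=2\lambda+2$.
\end{itemize}
\end{theorem}

\subsection{Disconnecting sets}

A vertex set is \emph{disconnecting} if its removal leaves at least two components. The smallest such sets were found by Brouwer and Mesner \cite{bm} for $D=2$, and by Brouwer and Koolen in general.

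\begin{theorem}[\cite{bk}]\label{smallest}
In a non-complete distance-regular graph of valency $k\geq3$, every disconnecting set of size at most $k$ is the neighbourhood of a vertex.
\end{theorem}

A disconnecting set contains such a neighbourhood whenever it isolates a vertex. The second smallest disconnecting sets are therefore measured by the following parameter.

\begin{definition}
The \emph{restricted connectivity} $\kappa_2(\Gamma)$ is the least size of a disconnecting set that leaves only components with at least two vertices.
\end{definition}

For an edge $uv$ we have $|\partial\{u,v\}|=2k-\lambda-2$. Brouwer \cite{br} conjectured that no smaller set will do in a strongly regular graph. Cioab\u{a}, Kim and Koolen \cite{ckk} disproved this, for instance by the next example.

\begin{example}\label{triangular}
In the line graph of $K_m$, $m\geq6$, we have $2k-\lambda-2=3m-8$. The three edges of a triangle of $K_m$ are cut off by only $3m-9$ vertices.
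\end{example}

For further results on diameter $2$ we refer to \cite{ckk,ckl,srg}. Whether $\kappa_2(\Gamma)\geq2k-\lambda-2$ holds for all distance-regular graphs with $D\geq3$ is one of the open problems in \cite[Section 18]{dkt}. It has been verified for particular families, such as hypercubes \cite{es} and Johnson graphs \cite{eg}. To our knowledge, the best general bound was $\kappa_2(\Gamma)\geq k+1$ for $k\geq3$, from Theorem \ref{smallest}. In Theorem \ref{maintheorem} we show that $\kappa_2(\Gamma)=2k-\lambda-2$ whenever $D\geq3$.

Our starting point is the method by which De Boeck \cite{db} found the second largest Erd\H{o}s-Ko-Rado sets of generators of $\mathcal{Q}^+(4n+1,q)$. Such a set has two parts that restrict each other. Once a part has two elements, one counts the objects excluded by at least one of the two, and this number depends only on their mutual position. Here the two parts are the sides of a disconnecting set, and a vertex excludes its neighbours from the other side. One pair does not suffice, so we sum over all pairs in the smaller side (Lemma \ref{pairs}). This forces both sides of a counterexample to be large. Large sides are then ruled out by counting geodesics, by eigenvalues, or by bounding the number of vertices.

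\section{Counting results}

From now on $\Gamma$ is distance-regular with $D\geq3$. We first recall two inequalities of Haemers.

\begin{theorem}[\cite{ha}]\label{haemers}
\begin{itemize}
\item[(a)] If $A$ and $B$ are disjoint nonempty vertex sets with no edges between them, then
\[
\frac{|A||B|}{(n-|A|)(n-|B|)}\leq\left(\frac{\theta-\theta_D}{2k-\theta-\theta_D}\right)^2\;.
\]
\item[(b)] Let a nonzero $n_1\times n_2$ matrix with entries $0$ and $1$ have constant row and column sums and singular values $\sigma_1\geq\sigma_2\geq\dots$. If it has an $e_1\times e_2$ zero submatrix, then $e_1e_2\,\sigma_1^2\leq(n_1-e_1)(n_2-e_2)\,\sigma_2^2$.
\end{itemize}
\end{theorem}

\begin{notation}
We put
\[
s=2k-\lambda-3=2b+\lambda-1,\qquad\nu=k-\mu,\qquad\delta=|\lambda-\mu|,\qquad K=k_2-b=\frac{b\nu}{\mu}\;.
\]
Note that $1+k+k_2-s=K+3$.
\end{notation}

The next inequality has the same form as \cite[Lemma 2.3]{ckk} for strongly regular graphs. Its proof uses a second moment count, as does the inproduct bound of \cite{bk}.

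\begin{lemma}\label{pairs}
Assume that $b\geq3$, $2\lambda<k$ and $2\mu\leq k$. Let $A$ be a connected set of $p\geq3$ vertices with $|\partial A|=s$. Then every real number $t\geq p$ satisfies
\[
\mu t(K+3-t)\leq s(\nu+\delta^2/4)\;.
\]
\end{lemma}
\begin{proof}
Let $d$ be the average valency of the graph induced on $A$, so $4/3\leq d\leq p-1$. Counting the common neighbours of all ordered pairs in $A$ gives
\[
\sum_w|\Gamma(w)\cap A|^2\leq p\big(k+\lambda d+\mu(p-1-d)\big)\;.
\]
By the Cauchy-Schwarz inequality on $A$ and on $\partial A$, the left side is at least $pd^2+p^2(k-d)^2/s$. Hence $f(p)\leq0$, where
\[
f(x)=d^2+\frac{x(k-d)^2}{s}-k-\lambda d-\mu(x-1-d)\;.
\]
We claim that $f(p_0)>0$ for $p_0=\max\{3,d+1\}$. If $d\leq2$, then $d^2+3(k-d)^2/s\geq3k^2/(s+3)$ and $\lambda d+\mu(2-d)\leq2\lambda+(k-2\lambda)/3$. So
\[
f(3)\geq(k-2\lambda)\left(\frac{k-\lambda}{2k-\lambda}-\frac13\right)>0\;.
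\]
If $d\geq2$, we use the identity
\[
sf(d+1)=b(k-2\lambda)+(d-2)\big(b^2-(\lambda/2+1)^2+(d-\lambda/2)^2\big)\;.
\]
Its right side is positive because $\lambda\leq b$ and $b\geq3$. This proves the claim.

The function $f$ is affine and $p_0\leq p\leq t$, so $f(t)\leq0$. Put $e=(\lambda-\mu)/2$. Then $(k-e)^2=\mu(K+3+s)+\nu+e^2$, and we find
\begin{align*}
0\geq f(t)&=(d-e)^2+\frac{t(k-d)^2}{s}-\nu-e^2-\mu t\\
&\geq\frac{t(k-e)^2}{t+s}-\nu-e^2-\mu t=\frac{\mu t(K+3-t)-s(\nu+e^2)}{t+s}\;.\qedhere
\end{align*}
\end{proof}

\begin{corollary}\label{large}
Keep the hypotheses of Lemma \ref{pairs}.
\begin{itemize}
\item[(a)] If $3b\nu>s(\nu+\delta^2/4)$, then $p\geq K+1$.
\item[(b)] If $\lambda\geq\mu$ or $k\geq3\mu$, then $2p\geq2K-\delta+1$, and hence $2p+s\geq2k_2+\lambda-\delta$.
\end{itemize}
\end{corollary}
\begin{proof}
For (a), take $t=K$. For (b) we show that $t=K-\delta/2$ violates the inequality of Lemma \ref{pairs}. For this value,
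\[
\mu t(K+3-t)=3b\nu+\frac{\delta}{4}(2b\nu-6\mu-\mu\delta)\;.
\]
As $s<3b$, it suffices to prove $2b\nu-\delta(s+\mu)\geq6\mu$. If $\lambda\geq\mu$, then $\nu=b+1+\delta$ and $\delta\leq b-\mu$, so the left side is at least $2b^2-\delta(b+\mu)\geq b^2+\mu^2\geq6\mu$. If $\lambda<\mu$ and $k\geq3\mu$, then $\nu\geq2\mu$ and $(2b+\lambda)\delta\leq2b\mu$, so the left side is at least $2b\mu-(\mu-1)\delta$. This is at least $6\mu$, because $b\geq3$ and $b\geq2\mu+\delta-1$.
\end{proof}

In the next two lemmas we average over geodesics, a technique known from \cite{bs}. In a uniformly random geodesic of given length, the pair of endpoints is uniformly distributed. Any three consecutive vertices form a uniformly random one of the $nkb$ geodesics of length $2$.

\begin{lemma}\label{geodesics}
Let $A,S,B$ partition the vertex set, with no edges between $A$ and $B$. For $2\leq i\leq D$, at most $(i-1)k_i\,|S|k/(4b)$ pairs in $A\times B$ are at distance $i$.
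\end{lemma}
\begin{proof}
Let $h$ take the values $1,\frac12,0$ on $A,S,B$. Give a geodesic $(x,y,z)$ the weight $\max\{0,h(x)-h(z)\}$ if $y\in S$, and weight $0$ otherwise. If $y\in S$ has $\alpha,\sigma,\beta$ neighbours in $A,S,B$, then the geodesics with middle vertex $y$ have total weight at most $\alpha\beta+\sigma(\alpha+\beta)/2\leq k^2/4$.

A geodesic from $A$ to $B$ contains a run of vertices of $S$ that is preceded by a vertex of $A$ and followed by a vertex of $B$. Its consecutive triples therefore have total weight at least $1$. So a random geodesic of length $i$ goes from $A$ to $B$ with probability at most $(i-1)|S|(k^2/4)/(nkb)$. Now multiply by $nk_i$.
\end{proof}

The next lemma is a variant of inequalities in \cite[Section 5.5]{bcn}.

\begin{lemma}\label{local}
Let $\tau$ be the average number of common neighbours of the three vertices of a geodesic of length $2$. Then
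\[
2\tau\leq\lambda,\qquad b\tau\leq\lambda(\lambda-1),\qquad\lambda a_2\geq\mu(\lambda-\tau)+b_2\tau\;.
\]
The second inequality is an equality if $\Gamma$ contains no $K_4$. Furthermore, $a_i\geq c_i$ if $a_{i-1}=0<a_i$.
\end{lemma}
\begin{proof}
Let $(u,y,w,z)$ be a random geodesic. No common neighbour of $y$ and $w$ is adjacent to both $u$ and $z$, so $2\tau\leq\lambda$. Inside $\Gamma(w)$ there are $\lambda(\lambda-1)$ paths of length $2$ starting in $y$. On average $b\tau$ of them end in a non-neighbour of $y$, and all of them do if there is no $K_4$.

Let $T=\Gamma(w)\cap\Gamma_2(u)$. On average $y$ has $\lambda-\tau$ neighbours in $T$, and $z$ has at least $\tau$. Given $u$ and $w$, there are $\mu$ choices for $y$ and $b_2$ choices for $z$, and each vertex of $T$ has $\lambda$ neighbours in $\Gamma(w)$. This gives the third inequality.

Finally, let $zz'$ be an edge in $\Gamma_i(u)$. If $a_{i-1}=0$, then the $c_i$ vertices of $\Gamma(u)\cap\Gamma_{i-1}(z')$ all lie in $\Gamma_i(z)$.
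\end{proof}

The bound $\theta\leq b-1$ of Theorem \ref{facts}(c), due to Terwilliger, comes from a single quadrangle. We now sum over all closed walks of length $4$.

\begin{lemma}\label{gap}
We have
\begin{align}
(3\mu-2)g+\lambda^2&\geq(2\mu-4)k+\mu(\lambda+4)\;,\label{Q1}\\
(3\mu-2)g+\frac{\lambda^2}{8}+\frac{9\lambda^2\theta}{8k}&\geq(2\mu-4)k+\mu(\lambda+4)\;.\label{Q2}
\end{align}
\end{lemma}
\begin{proof}
Put $r=\theta/k$ and $\omega=(\theta+1)/b$. We use the vectors of Theorem \ref{facts}(b) and measure squared distances in the unit $2(1-r)$. Then $\|\hat x-\hat y\|^2$ equals $1$ at distance $1$ and $1+\omega$ at distance $2$. For vertices $x,z$, not necessarily distinct, let $M=\Gamma(x)\cap\Gamma(z)$. For every vector $c$,
\[
\frac12\sum_{y,y'\in M}\|\hat y-\hat y'\|^2\leq|M|\sum_{y\in M}\|\hat y-c\|^2\;.
\]
If $x$ and $z$ are at distance $0$, $1$ or $2$, we choose $c=r\hat x$, $c=\frac{r}{1+r}(\hat x+\hat z)$ or $c=\frac12(\hat x+\hat z)$, respectively. For $y\in M$, the value of $\|\hat y-c\|^2$ is then $\frac{1+r}{2}$, $\frac{1+2r}{2(1+r)}$ or $\frac{3-\omega}{4}$. Sum over all ordered pairs $(x,z)$. A pair $(y,y')$ occurs $|\Gamma(y)\cap\Gamma(y')|^2$ times on the left. After division by $nk$ we obtain
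\[
\frac{\lambda^2+b\mu(1+\omega)}{2}\leq\frac{k(1+r)}{2}+\frac{\lambda^2(1+2r)}{2(1+r)}+\frac{b\mu(3-\omega)}{4}\;,
\]
which is equivalent to
\[
(3\mu-2)g+\frac{2r}{1+r}\lambda^2\geq(2\mu-4)k+\mu(\lambda+4)\;.
\]
It remains to note that $\frac{2r}{1+r}\leq\min\{1,\frac{1+9r}{8}\}$.
\end{proof}

\section{Connectivity results}

\begin{example}\label{edge}
Let $uv$ be an edge and remove $\partial\{u,v\}$. What remains is the edge $uv$ and the set $Z\supseteq\Gamma_3(u)$ of vertices at distance at least $2$ from both $u$ and $v$. If $z\in Z$ is at distance $2$ from $u$, it has a neighbour in $\Gamma_3(u)\subseteq Z$, and likewise for $v$. Otherwise all neighbours of $z$ lie in $Z$. So no vertex is isolated, and $\kappa_2(\Gamma)\leq2k-\lambda-2$.
\end{example}

\begin{notation}\label{setup}
In the remainder of this section we assume that $\kappa_2(\Gamma)\leq s=k+b-2$, and we work towards a contradiction. Polygons are $2$-connected, so $k\geq3$. Theorem \ref{smallest} then gives $b\geq3$.

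Call a connected set $A$ with $|A|\geq2$ \emph{bad} if $|\partial A|\leq s$ and the complement of $A\cup\partial A$ contains an edge. By assumption bad sets exist. Fix one of minimum size, let $B$ be the complement of $A\cup\partial A$, and put $p=|A|$ and $q=|B|$. Then
\[
3\leq p\leq q\qquad\text{and}\qquad|\partial A|=s\;.
\]
Indeed, an edge is not bad, while a component of $B$ that contains an edge is bad. If $|\partial A|<s$, we could delete a non-cut vertex from $A$ and get a smaller bad set.
\end{notation}

\begin{lemma}\label{special}
The graph $\Gamma$ is not a Taylor graph. If it is bipartite, then $D\geq4$ and $\mu=1$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be bipartite, so that $K=k_2-k+1$. For a set $Y$ of $h$ vertices in one class, with $1\leq h\leq K$, counting common neighbours gives
\[
|\Gamma(Y)|\geq\frac{hk^2}{k+(h-1)\mu}=h+k-1+\frac{\mu(h-1)(K-h)}{k+(h-1)\mu}\geq h+k-1\;.
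\]
The set $A$ meets both classes and $|\Gamma(A)|=p+2k-3$. So its intersection $Y$ with one of the classes has $|\Gamma(Y)|\leq|Y|+k-2$. Let $Z$ be the complement of $\Gamma(Y)$ in the other class. It meets $B$, and $|\Gamma(Z)|\leq n/2-|Y|\leq|Z|+k-2$. Hence $|Y|,|Z|\geq K+1$. If $D=3$, this contradicts $|Y|\leq n/2-k=K$. If $D\geq4$, then $k\geq2\mu$, and Theorem \ref{haemers}(b) gives
\[
\frac{\theta}{k}\geq\frac{K+1}{K+k-1}>1-\frac{\mu}{k}\;.
\]
So $g<\mu$. For $\mu\geq2$ this contradicts \eqref{Q1}, which gives $(3\mu-2)g\geq4\mu^2-4\mu$.

Now let $\Gamma$ be a Taylor graph with $\lambda>0$. Then $k=\lambda+\mu+1$ and $p+q=\lambda+5$. The antipode of a vertex of $B$ is equal or adjacent to every vertex of $A$. If $A$ contains an induced path of length $2$, then $q\leq\lambda/2+1$ by Theorem \ref{facts}(f), contradicting $p\leq q$. So $A$ is a clique. Fix $u\in A$ and put $h=p-1\geq2$. The sets $\Gamma(u)\cap\Gamma_2(v)$, $v\in A\setminus\{u\}$, have size $\mu$, and any two share $\mu/2$ vertices. The $q$ antipodes lie in $\{u\}\cup\Gamma(u)$ and avoid the union $U$ of these sets. Hence
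\[
\frac{2h\mu}{h+1}\leq|U|\leq k+1-q=\mu+h-2\;,
\]
which implies $h>\mu$. On the other hand, two non-adjacent vertices of $\Gamma(u)$ show that $2+3\lambda/2\leq k$, so $\lambda\leq2\mu-2$. Thus $2p\leq2\mu+3$ and $h\leq\mu$, a contradiction.
\end{proof}

\begin{lemma}\label{parameters}
We have $2\mu\leq k$, $2b\geq3\mu+1$ and $b\geq\lambda+1$. If $\mu\geq2$, then $b\geq\lambda+2$. Moreover,
\begin{equation}\label{upper}
g\leq\frac{sk}{2p}\qquad\text{and}\qquad g\leq\frac{s(k-\theta_D)}{2p+s}\;.
\end{equation}
\end{lemma}
\begin{proof}
For the first statements, by Theorem \ref{koolenpark} and Lemma \ref{special} we only have to exclude $J(7,3)$ and the halved $7$-cube. Their parameters $(n,k,\lambda,\mu)$ are $(35,12,5,4)$ and $(64,21,10,6)$. Lemma \ref{pairs} with $t=(n-s)/2$ would give $209\leq132$ and $2205/2\leq551$, respectively.

Let $h$ take the values $1,0,-1$ on $A,\partial A,B$, and let $\bar h$ be its mean. Then $\sum_x(h(x)-\bar h)^2\geq2p$, while the sum of $(h(x)-h(y))^2$ over all edges $xy$ is at most $sk$. This proves the first bound in \eqref{upper}. The second follows from Theorem \ref{haemers}(a), whose left side is at least $p^2/(p+s)^2$.
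\end{proof}

In particular, Lemma \ref{pairs} and Corollary \ref{large} apply to $A$.

\begin{lemma}\label{sparse}
We have $\mu\geq2$ and $g\geq\lambda+2$. If $(\lambda,\mu)=(0,2)$, then $k\leq5$.
\end{lemma}
\begin{proof}
Put $\rho=sk/(4b)$ and $\beta=b-3\geq0$. We first show that the conditions
\begin{equation}\label{growth}
k\geq3\mu\qquad\text{and}\qquad k_2>4\rho+2\beta
\end{equation}
cannot both hold. Suppose that they do. Since $\delta\leq b\leq k_2/3$, Corollary \ref{large}(b) gives $p>k_2/2>2\rho$. Let $V_j=k_2+\dots+k_{j+1}$, where $V_0=0$ and $k_i=0$ for $i>D$. There are $p(p+s-k-1)=p(p+\beta)$ pairs in $A\times(A\cup\partial A)$ at distance at least $2$. By Lemma \ref{geodesics},
\begin{equation}\label{mass}
\int_0^pV_{\lfloor x/\rho\rfloor}\,dx=\sum_{i\geq2}k_i\max\{0,\,p-(i-1)\rho\}\leq p(p+\beta)=\int_0^p(2x+\beta)\,dx\;.
\end{equation}
The interval $[0,2\rho]$ contributes $\rho k_2$ to the left side, and the smaller amount $4\rho^2+2\rho\beta$ to the right side. To contradict \eqref{mass}, it is therefore enough to check that
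\[
V_j\geq j\rho+\min\{(j+1)\rho,\,p\}+\beta\qquad\text{for }2\leq j<p/\rho\;.
\]
If $j\geq D-1$, then $V_j=p+q+\beta\geq2p+\beta$. If $k_{j+1}\geq k_2$, then $V_j\geq jk_2\geq4j\rho+\beta$. In the remaining case $j=D-2$ and $k_D\leq k_{D-1}$, so
\[
V_j\geq\frac{V_{j-1}+V_{j+1}}{2}\geq(2j-2)\rho+p+\beta\;.
\]
Each of these bounds suffices, so \eqref{growth} fails.

If $b\geq4\mu$, then \eqref{growth} holds, because $1\leq k/b\leq2$ gives $4\rho+2\beta<k(1+k/b+2b/k)\leq4k\leq k_2$. It also holds if $(\mu,b)=(1,3)$, since $s<3b$. Direct substitution shows that it holds for $(k,\lambda,\mu)=(6,0,2)$, $(7,0,2)$, $(8,0,2)$ and $(10,3,2)$. All these cases are thus excluded. This gives $\mu\geq2$, the last statement of the lemma, and $k\leq2b<8\mu<50(\mu-1)$. By Theorem \ref{facts}(d) there is an induced quadrangle, so $g\geq\lambda+2$.
\end{proof}

In the remaining proofs we write $l=\lambda-1$, so $s=2b+l$.

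\begin{lemma}\label{lambdasmall}
We have $\lambda\leq\mu$.
\end{lemma}
\begin{proof}
Suppose that $l\geq\mu$. By Corollary \ref{large}(b), $2p+s\geq2k_2+\mu$. We claim that
\[
g<2\mu\qquad\text{and}\qquad g\leq g_0:=\frac{4\mu}{3}+\frac{4l}{9}\;.
\]
If $\Gamma$ contains a $K_4$, then $\theta_D\geq-k/3$, and \eqref{upper} gives $g<\frac{4\mu}{3}+\frac{2\mu l}{3b}$. The claim follows from $b>l$ and $b>3\mu/2$.

Otherwise Lemma \ref{local} gives $b\geq2l\geq2\mu$. From $\theta_D\geq-k/2$ and \eqref{upper} we get $g(4b/\mu+2\mu/k)\leq6b+3l$. In particular $g<15\mu/8$. For $g\leq g_0$ it suffices that $\varphi(b)\geq0$, where
\[
\varphi(x)=g_0\left(\frac{4x}{\mu}+\frac{2\mu}{x+l+2}\right)-6x-3l\;.
\]
For $x\geq2\mu$ we have $\varphi'(x)\geq\frac{16}{9}(4-\frac29)-6>0$. Since $2\mu+l+2\leq9g_0/4$, also $\varphi(2\mu)\geq(5l-4\mu)/9>0$. This proves the claim.

By Lemma \ref{sparse} we now have $\mu+1\leq\lambda\leq2\mu-3$, so $\mu\geq4$. As $k\geq2\lambda+3$, we have $\lambda^2/k\leq l/2$. Substituting $k=\theta+g$ on the right of \eqref{Q2}, we find
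\[
E:=\left(2\mu-4-\frac{9l}{16}\right)\theta+\mu(\lambda+4)-(\mu+2)g-\frac{\lambda^2}{8}\leq0\;.
\]
The coefficient of $\theta$ is positive, and $\theta\geq b+\lambda+1-g_0\geq(3\mu+10\lambda+35)/18$. Inserting this bound and $g\leq g_0$ gives a lower bound for $E$ that is concave in $\lambda$. Its values at $\lambda=\mu+1$ and $\lambda=2\mu-3$ are
\[
\frac{39\mu^2+547\mu-2916}{288}\qquad\text{and}\qquad\frac{57\mu^2-311\mu+280}{144}\;.
\]
Both are positive if $\mu\geq5$. So $\mu=4$ and $\lambda=5$. But then $b\geq7$, $g\leq64/9$ and $\theta\geq53/9$, whence $E\geq37/72$, a contradiction.
\end{proof}

\begin{lemma}\label{dense}
We have $k<3\mu$.
\end{lemma}
\begin{proof}
Suppose that $k\geq3\mu$. Then $b\geq2\mu+\delta-1$ and Corollary \ref{large}(b) applies. We use the first bound in \eqref{upper} if $\lambda=0$, and the second one with $\theta_D\geq-k/2$ otherwise.

If $\mu=2$, then $\lambda\in\{1,2\}$ by Lemma \ref{sparse}. Corollary \ref{large}(a) gives $2p+s>2k_2$, so $g<3+3l/(2b)\leq\lambda+2$. This contradicts Lemma \ref{sparse}. Hence $\mu\geq3$, and we distinguish three cases.

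\emph{Case $\lambda=0$.} Put $z=k/\mu\geq3$. Then $2p\geq(s+1)(z-1)-\mu+1\geq s(z-1)-(\mu-3)$, and $s\geq6\mu-3$. From \eqref{Q1} and \eqref{upper} we obtain
\[
3\mu-2\geq\left(2\mu-4+\frac4z\right)\left(z-1-\frac{\mu-3}{6\mu-3}\right)\;.
\]
The right side increases with $z$. At $z=3$ it is at least $\frac{11}{6}(2\mu-\frac83)$, which is too large if $\mu\geq5$, and it equals $656/63>10$ if $\mu=4$. For $\mu=3$ and $z=10/3$ it equals $112/15>7$. So $(k,\mu)=(9,3)$.

\emph{Case $1\leq\lambda\leq\mu-1$.} Put $\varepsilon=\max\{0,\delta-\lambda\}/6$. Then $2p+s\geq2k(b-\varepsilon)/\mu$, $b-\varepsilon\geq2\mu$ and $l+2\varepsilon\leq\mu-2$. Hence
\[
g\leq\frac{3\mu s}{4(b-\varepsilon)}\leq\frac{3\mu}{2}+\frac{3(l+2\varepsilon)}{8}\leq\frac{15\mu-6}{8}\;.
\]
As $\lambda(\mu-\lambda)\geq\mu-1$, inequality \eqref{Q1} yields $(3\mu-2)(15\mu-6)\geq8(2\mu-4)k+40\mu-8$. With $k\geq3\mu$ this gives $3\mu^2-8\mu-20\leq0$. So either $\mu=3$ and $k\leq10$, or $\mu=4$ and $k=12$.

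\emph{Case $\lambda=\mu$.} Now $b\geq2\mu-1$, so $g\leq3\mu s/(4b)\leq(30\mu-3)/16$. Using $\lambda^2/k\leq\mu/3$ and $\theta=k-g$ in \eqref{Q2}, we get
\[
16(13\mu-32)k\leq518\mu^2-1055\mu+48\;.
\]
With $k\geq3\mu$ this gives $106\mu^2-481\mu-48\leq0$. So either $\mu=3$ and $k\leq13$, or $\mu=4$ and $k=12$.

Since $k\lambda$ is even and $\mu$ divides $kb$, eight triples remain. Corollary \ref{large}(a) applies to each of them, and the table shows that none is possible.
\begin{center}
\begin{tabular}{c|c|c|c|c}
$(k,\lambda,\mu)$&$s$&$p\geq$&$g\leq$, by \eqref{upper}&$g\geq$, by \eqref{Q2}\\\hline
$(9,0,3)$&15&17&3.98&4.28\\
$(9,2,3)$&13&13&4.50&4.76\\
$(10,3,3)$&14&15&4.78&4.96\\
$(12,3,3)$&18&25&4.77&5.48\\
$(12,1,4)$&20&21&5.81&6.73\\
$(12,2,4)$&19&19&6.00&6.96\\
$(12,3,4)$&18&17&6.24&7.07\\
$(12,4,4)$&17&15&6.52&7.05
\end{tabular}
\end{center}
\end{proof}

\begin{lemma}\label{third}
We have $D=3$, $2a_2\geq\mu+b_2$ and $c_3\geq\mu+b_2$. Moreover $a_2\geq\mu$ if $\lambda=0$, and $ba_2\geq b\mu-l(\mu-b_2)$ if $\lambda\geq1$.
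\end{lemma}
\begin{proof}
By Lemmas \ref{special} and \ref{sparse}, $\Gamma$ is not bipartite. Let $i$ be minimal with $a_i>0$. If $i\geq3$, then Lemma \ref{local} and Theorem \ref{facts}(e) give $k\geq2c_3\geq\min\{3\mu,2k\}$, contradicting Lemma \ref{dense}. So Lemma \ref{local} gives $a_2\geq\mu$ if $\lambda=0$, and $a_2\geq\mu-(\mu-b_2)\tau/\lambda$ if $\lambda\geq1$. As $\mu+a_2+b_2=k<3\mu$, it follows that $b_2<\mu$, and hence $D=3$. The bounds on $a_2$ now follow from those on $\tau$. They imply $\mu+b_2\leq2k/3$.

Suppose that $c_3\leq\mu+b_2-1$. Take $u$ and $z$ at distance $3$. Let $L$ be the adjacency matrix of the graph induced on $\Gamma(u)$, and let $C$ be the $k\times k_2$ matrix of adjacencies between $\Gamma(u)$ and $\Gamma_2(u)$. Counting common neighbours gives
\[
CC^{\top}=\nu I-\delta L-L^2+(\mu-1)J\;.
\]
An eigenvalue $\eta$ of $L$ has $|\eta|\leq\lambda$, so $-\delta\eta-\eta^2\leq\mu|\eta|-2\eta^2\leq\mu^2/8$. Thus the singular values of $C$ satisfy $\sigma_1^2=b\mu$ and $\sigma_2^2\leq\nu+\mu^2/8$. There are no edges between the $k-c_3$ vertices of $\Gamma(u)\cap\Gamma_3(z)$ and the $c_3$ vertices of $\Gamma_2(u)\cap\Gamma(z)$. By Theorem \ref{haemers}(b),
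\begin{equation}\label{cthree}
\frac{k-c_3}{k_2-c_3}\leq\frac{\nu+\mu^2/8}{b\mu}\;.
\end{equation}
The left side decreases with $c_3$, and $c_3\leq2k/3-1$. Since $3k_2-2k+3\leq3k_2-2b+1\leq b(3k+1-2\mu)/\mu$, we obtain
\[
(3k+1-2\mu)(k-\mu+\mu^2/8)-(k+3)\mu^2\geq0\;.
\]
This expression is convex in $k$. At $k=2\mu$ and $k=3\mu-1$ it equals
\[
-\frac{\mu(12\mu^2-9\mu-8)}{8}\qquad\text{and}\qquad-\frac{17\mu^3-94\mu^2+88\mu-16}{8}\;,
\]
and both are negative if $\mu\geq5$. So $\mu\leq4$. By Theorem \ref{facts}(e), $3\mu/2\leq c_3\leq\mu+b_2-1\leq2\mu-2$. Hence $\mu=4$, $c_3=6$ and $k=11$. Then $4$ divides $b$ and $7\leq b\leq10$, so $b=8$ and $k_2=22$. Now \eqref{cthree} reads $5/16\leq9/32$, which is false.
\end{proof}

We can now complete the argument.

\begin{theorem}\label{maintheorem}
Every distance-regular graph $\Gamma$ of valency $k$ and diameter at least three satisfies $\kappa_2(\Gamma)=2k-a_1-2$.
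\end{theorem}
\begin{proof}
By Example \ref{edge}, it remains to refute the assumption of Notation \ref{setup}. Put $m=k-2\mu$ and $\gamma=a_2/(\mu+b_2)$. The previous lemmas give $\mu\geq2$, $0\leq m<\mu$, $\delta=\mu-\lambda$, $\gamma\geq\frac12$, $D=3$ and
\[
k_3\leq\frac{k_2b_2}{\mu+b_2}=K-b\gamma\;.
\]
So $2p\leq n-s=K+3+k_3\leq2K+3-b\gamma$. Lemma \ref{pairs} with $t=K+(3-b\gamma)/2$ gives
\begin{equation}\label{final}
b^2\Omega+9\mu\leq s\delta^2+(2b+4l)\nu,\qquad\text{where }\Omega=\gamma(2\nu-\gamma\mu)\;.
\end{equation}

First let $\lambda=0$. Then $a_2\geq\mu$, so $m\geq b_2\geq1$ and $\mu/\nu\leq\gamma\leq\nu/\mu$. Hence $\Omega\geq2\mu-\mu^3/\nu^2\geq\mu+1$. As $b=2\mu+m-1<3\mu$, we find
\[
b\Omega+\frac{9\mu}{b}>(2\mu+m-1)(\mu+1)+3>2\mu^2+2\nu\;,
\]
contradicting \eqref{final}.

Now let $\lambda\geq1$. From $\nu=\mu+m=\gamma\mu+(1+\gamma)b_2$ we get
\[
\Omega=a_2+\gamma m+\gamma^2b_2\geq a_2+\frac m2+\frac14\;.
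\]
By Lemma \ref{third}, $ba_2\geq(b-l)\mu+l=(m+2\delta)\mu+l$. Furthermore $s\delta=2b\mu-2b\lambda+l\delta\leq2b\mu-\frac43b\lambda$, and $4l\nu\leq4l(b+1)\leq4lb+9\mu$. Inserting these estimates in \eqref{final} and dividing by $b$, we obtain
\[
T:=\mu(m-2)+m\left(\frac b2-2\right)+\frac b4+U\leq0,\qquad\text{where }U=\frac{4\delta}{3}+l\left(\frac{4\delta}{3}-3\right)\;.
\]
We show that $T>0$. Recall that $2b\geq3\mu+1$, so $b\geq4$. Since $b=m+\mu+\delta-1$, the same inequality gives $\lambda\leq\delta+2m-3$.
\begin{itemize}
\item If $m\geq3$, then $\mu\geq4$ and $U\geq-3(\mu-1)$. So $T\geq7b/4-2\mu-3\geq(5\mu-17)/8>0$.
\item If $m=2$, then $l\leq\delta$, which implies $U\geq-1/3$. So $T\geq5b/4-13/3>0$.
\item If $m=1$, then $\delta\geq2$, and $l=0$ or $\delta\geq3$. So $U\geq8/3$ and $T\geq3b/4-\mu+2/3>0$.
\item If $m=0$, then $a_2=\mu-b_2$, and Lemma \ref{third} gives $l(\mu-b_2)\geq bb_2>\mu$. So $l\geq2$ and $\delta\geq\lambda+3\geq6$. Hence $U\geq4\delta-6\geq2\mu$ and $T\geq b/4>0$.
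\end{itemize}
This contradiction proves the theorem.
\end{proof}

\begin{remark}
Example \ref{triangular} shows that the condition on the diameter cannot be dropped.
\end{remark}

\section{Some other examples of small disconnecting sets}

The sets of Example \ref{edge} are not always the only ones that attain $\kappa_2(\Gamma)$. In each of the following examples both components have more than two vertices.

\begin{example}
A Hadamard graph has intersection array $\{k,k-1,k/2,1;1,k/2,k-1,k\}$. The set $\Gamma_2(u)$ has $2k-2$ vertices, and its removal leaves two stars $K_{1,k}$. This gives an infinite family of examples.
\end{example}

\begin{example}
Suppose that a Taylor graph has a clique of size $\lambda/2+2$. There are no edges between this clique and its antipodal image, and $2k-\lambda-2$ vertices lie in neither of them. This occurs for the icosahedron, $J(6,3)$ and the halved $6$-cube, with cliques of size $3$, $4$ and $6$.
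\end{example}

\begin{example}
The line graph of the Petersen graph has $k=4$, $\lambda=1$ and $D=3$. Removing the five edges of a perfect matching of the Petersen graph leaves two pentagons.
\end{example}

\begin{remark}
Theorem \ref{maintheorem} gives the size of the second smallest disconnecting sets. We have not classified the sets of that size, and we do not claim that the examples above form a complete list.
\end{remark}

\end{document}
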